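\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{hyp}{Hypothesis $\mathrm H(\beta)$}
\numberwithin{equation}{section}

\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
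\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nch}[1]{\|#1\|_{\mathrm{ch}}}
\newcommand{\npr}[1]{\|#1\|_{\mathrm{pr}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dr}{drop}
\DeclareMathOperator{\Gal}{Gal}

\title[Beyond Katz's bound for Kloosterman sums]{Beyond Katz's bound in the\\ Sato--Tate law for Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz's bound for the moments of Kloosterman sums modulo $p$ yields the Sato--Tate law at the rate $p^{-1/3}$ in the Wasserstein
distance $W_2$ and $p^{-1/4}$ in the Kolmogorov distance $D$. Rahimi showed that no better exponents follow from that bound. We pass
this barrier in two settings. Unconditionally, for every prime $p$, Kloosterman sums with a multiplicative character satisfy
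$W_2\ll p^{-3/8}$ and $D\ll p^{-3/10}$ in mean square over the characters. For the classical sums, the generalized Riemann hypothesis
for the Rankin--Selberg $L$-functions of the Kloosterman motives implies $W_2\ll p^{-1/2}(\log p)^{1/2}$ in mean square over the
primes. The exponent $\frac12$ is best possible, and any common zero-free half-plane already improves on $\frac13$.

In both settings we improve the exponents for $W_s$ of every order, in the trace and angle metrics, and for the extreme values. The
source of the gain is square-root cancellation, on average, among the Frobenius eigenvalues that make up the $k$-th moment, for $k$ up
to a power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper obtains rates in the Sato--Tate law for Kloosterman sums that are better than Katz's moment bounds can give. The
improvement is unconditional for Kloosterman sums with almost any multiplicative character. For the classical sums it is conditional
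and holds for almost all primes, and there it reaches the optimal exponent. This gives a conditional answer to a question of Rahimi
\cite[\S9, Question~(1)]{Rah}.

Let $p$ be a prime, $\psi$ a nontrivial additive character of $\F_p$, and $\xi$ a character of $\F_p^\times$. Put
\[
\Kl_\xi(a;p)=\frac1{\sqrt p}\sum_{x_1x_2=a}\xi(x_1/x_2)\,\psi(x_1+x_2)\in[-2,2],\qquad
\mu_{p,\xi}=\frac1{p-1}\sum_{a\in\F_p^\times}\delta_{\Kl_\xi(a;p)} .
\]
These are the Kloosterman sums with nebentypus $\xi^2$, normalized to be real. The trivial character gives the classical sums, and we
write $\mu_p=\mu_{p,1}$. The characters of order $4$ give Sali\'e sums.

Let $\ST$ be the Sato--Tate law, with density $\frac1{2\pi}\sqrt{4-x^2}$. For a probability measure $\mu$ on $[-2,2]$ let $D(\mu)$ be its
Kolmogorov distance to $\ST$, and $W_s(\mu)$ its Wasserstein distance of order $s$ to $\ST$ (the \emph{trace metric}). Let
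$W_s^\theta(\mu)$ be the Wasserstein distance between the images of $\mu$ and $\ST$ on $[0,\pi]$ under $2\cos\theta\mapsto\theta$ (the
\emph{angle metric}). The Chebyshev moments of $\mu$ are $\widehat\mu(k)=\int U_k\,d\mu$, where
$U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$.

If $p\ge7$ and $\xi$ does not have order $4$, the results of Katz \cite{GKM} give
\begin{equation}\label{eq:Katz}
|\widehat\mu_{p,\xi}(k)|\le(k+1)p^{-1/2}\qquad(k\ge1).
\end{equation}
From this bound Niederreiter \cite{Nied} deduced $D(\mu_p)\ll p^{-1/4}$, and Kowalski and Untrau \cite{KU} deduced
$W_1(\mu_p)\ll p^{-1/3}$. Rahimi \cite[Thms.~A, B]{Rah} treated all orders $s$. He also constructed measures which satisfy bounds of the
shape \eqref{eq:Katz} and attain these exponents \cite[Thm.~C]{Rah}. His numerical data suggest that the true rate is about $p^{-1/2}$,
and he proved $W_1(\mu_p)>\frac1{10}p^{-1/2}$ for $p\ne3$. He asked whether $W_2(\mu_p)\ll p^{-\gamma}$ for some $\gamma>\frac13$, for all or
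almost all $p$.

The moment $\widehat\mu_{p,\xi}(k)$ is a normalized sum of about $k/2$ Frobenius eigenvalues, and \eqref{eq:Katz} estimates this sum by
the triangle inequality. Any gain therefore needs cancellation among the eigenvalues when $k$ is a power of $p$. We prove such
cancellation on average. For a function $Z$ of a probability measure write
\[
\nch Z^2=\frac1{p-1}\sum_{\xi}|Z(\mu_{p,\xi})|^2,\qquad
\npr Z^2=\frac1{\#\{X<p\le2X\}}\sum_{X<p\le2X}|Z(\mu_p)|^2 .
\]
The first is an average over characters for one prime $p$. The second is an average of the classical sums over primes, with $X\ge2$.
Implied constants are absolute throughout.

\begin{theoremL}\label{thm:A}
For every prime $p$:
\begin{enumerate}
\item $\nch{W_s},\ \nch{W_s^\theta}\ll p^{-3/8}$ for $1\le s\le2$, and $\nch D\ll p^{-3/10}$.
\item $\nch{W_s}\ll p^{-\frac3{10}-\frac3{20s}}$ and $\nch{W_s^\theta}\ll p^{-\frac15-\frac7{20s}}$ for $2\le s\le\infty$.
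\item Let $\lambda\ge1$. For all but a proportion $O(1/\lambda)$ of the characters $\xi$, the sums $\Kl_\xi(a;p)$ come within
$\lambda p^{-2/5}$ of both $2$ and $-2$.
\end{enumerate}
\end{theoremL}

The moments of the classical sums are Frobenius traces on Galois representations $V_k$ over $\Q$, constructed by Yun \cite{Yun} and by
Fres\'an, Sabbah and Yu \cite{FSY}. For $\frac12\le\beta<1$, Hypothesis $\mathrm H(\beta)$ says that the functions
$L(s,V_k\otimes V_k^\vee)$ have their conjectured continuation, functional equation and pole, and have no zeros in
$\operatorname{Re}s>\beta$. It is stated precisely in \S\ref{sec:primes}. Thus $\mathrm H(\frac12)$ is the generalized Riemann hypothesis
(GRH) for these motivic $L$-functions.

\begin{theoremL}\label{thm:B}
Assume $\mathrm H(\beta)$. Then
\[
\npr{W_s},\ \npr{W_s^\theta}\ll X^{-(2-\beta)/3}(\log X)^{1/2}\qquad(1\le s\le2).
\]
If $\beta=\frac12$, the right side is $X^{-1/2}(\log X)^{1/2}$, and moreover:
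\begin{enumerate}
\item $\npr D\ll X^{-1/3}$.
\item $\npr{W_s}\ll X^{-\frac13-\frac1{3s}}(\log X)^{1/s}$ and $\npr{W_s^\theta}\ll X^{-\frac15-\frac3{5s}}(\log X)^{1/s}$ for $2\le s\le\infty$.
\item Let $\lambda\ge1$. For all but a proportion $O(1/\lambda)$ of the primes $X<p\le2X$, the sums $\Kl_1(a;p)$ come within
$\lambda p^{-2/5}$ of both $2$ and $-2$.
\end{enumerate}
\end{theoremL}

Together with Rahimi's lower bound, this shows that under GRH
\[
W_s(\mu_p)=p^{-1/2+o(1)}\qquad(1\le s\le2)
\]
along a set of primes of density one. The exponent $(2-\beta)/3$ moves linearly from the known value $\frac13$ at $\beta=1$ to the optimal
value $\frac12$ at $\beta=\frac12$.

The table lists the exponents $\gamma$ in bounds of the form $p^{-\gamma}$, ignoring logarithms. The first column holds for each $p\ge7$ and
each $\xi$ not of order $4$; the other two hold on average. Every entry of the first column is improved. A dagger means that the entry
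cannot be improved by using \eqref{eq:Katz} alone \cite[Thm.~C]{Rah}.
\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
&from \eqref{eq:Katz} \cite{Nied,KU,Rah}&Theorem~\ref{thm:A}&Theorem~\ref{thm:B} (GRH)\\ \hline
$W_s$, $W_s^\theta$, $1\le s\le2$&$\frac13$ $\dagger$&$\frac38$&$\frac12$\\
$W_s$, $2\le s\le\infty$&$\min(\frac13,\frac14+\frac1{4s})$ $\dagger$&$\frac3{10}+\frac3{20s}$&$\frac13+\frac1{3s}$\\
$W_s^\theta$, $2<s<6$&$\frac5{24}+\frac1{4s}$&$\frac15+\frac7{20s}$&$\frac15+\frac3{5s}$\\
$W_s^\theta$, $6\le s\le\infty$&$\frac16+\frac1{2s}$ $\dagger$&$\frac15+\frac7{20s}$&$\frac15+\frac3{5s}$\\
$D$&$\frac14$ $\dagger$&$\frac3{10}$&$\frac13$\\
distance to $\pm2$&$\frac13$ $\dagger$&$\frac25$&$\frac25$
\end{tabular}
\end{center}
We obtain no unconditional improvement for the single character $\xi=1$; that problem remains open.

Both theorems follow from mean square bounds for the moments that are uniform in $k$.

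\begin{theoremL}\label{thm:C}
\begin{enumerate}
\item For every prime $p$ and $1\le k\le p^{1/2}$,
\[
\nch{\widehat\mu(k)}^2\ll\frac1p\Bigl(k+\frac{k^3}{\sqrt p}\Bigr).
\]
\item Assume $\mathrm H(\beta)$. For $1\le k\le X^{1/2}$,
\[
\npr{\widehat\mu(k)}^2\ll\frac1X\bigl(k+k^2X^{\beta-1}\log2k\bigr).
\]
\end{enumerate}
\end{theoremL}

Katz's bound corresponds to $k^2$ in place of the brackets. Part (1) gives square-root cancellation among the eigenvalues for
$k\le p^{1/4}$, and some cancellation whenever $k\to\infty$ and $k=o(p^{1/2})$.

\subsection*{Main contributions}
The main work is the proof of Theorem~\ref{thm:C}(1). As a function of $\xi$, the $k$-th moment is the Mellin transform of a perverse
sheaf $\cN$ on $\Gm$, so by Plancherel its mean square is a sum over a curve. The error term in that sum is governed by the rank of $\cN$.
We show that the rank is at most $(k+1)^2/4$ by comparing the weights of two determinants.

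The main term is governed by the multiplicities of the constituents of $\cN$. A priori these could be as large as $k/2$, in which case
nothing would be gained. We bound them by $3$ (Theorem~\ref{thm:N}). We first show that they do not depend on $p$, and then play two
characters against each other in a well-chosen characteristic. At the Sali\'e character all Frobenius eigenvalues agree up to roots of
unity and powers of $\sqrt p$. At the trivial character, Hodge theory shows that no four of them do.

Theorem~\ref{thm:C}(2) is the analogue over $\Q$, with the explicit formula in place of Deligne's theorem. It rests on two facts: the
logarithm of the conductor of $V_k\otimes V_k^\vee$ is $O(k^2\log2k)$, and the pole has order $O(k)$.

\subsection*{Related work}
We know of no earlier improvement, even on average, of the exponents $\frac13$ and $\frac14$ for Kloosterman sums over prime fields.
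Rahimi \cite[\S8]{Rah} observed that a bound $\npr{\widehat\mu(k)}^2\ll1/X$ for $k\le X^{1/2}$ would give the optimal exponent for almost all
$p$, and noted that no uniform result of this kind was known. Theorem~\ref{thm:C}(2) is weaker than his hypothesis but suffices. To pass
from moments to distances we use his smoothing inequality and the discrepancy estimate of Feldheim and Sodin \cite{FS}.

The cohomology of the classical moments was studied by Fu and Wan \cite{FW}, Yun \cite{Yun} and Fres\'an, Sabbah and Yu \cite{FSY}. Lim, Tu
and Yu \cite{LTY} treat a different twist, by the quadratic character of $a$. We take from \cite{FSY} the Hodge numbers, the conductor at
odd primes, and the idea of passing to a toric hypersurface. The study of sums indexed by characters through perverse sheaves on $\Gm$
is due to Katz \cite{CE}, who also exploits the drop of weights at special characters. Applying the explicit formula under GRH to
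Sato--Tate problems goes back to Murty \cite{Murty}.

\subsection*{Organization}
\S\ref{sec:prelim} collects the results we quote, and \S\ref{sec:dist} bounds the distances in terms of moments. The sheaf $\cN$ is studied in
\S\ref{sec:mellin}. The two parts of Theorem~\ref{thm:C} are proved in \S\ref{sec:char} and \S\ref{sec:primes}, and Theorems~\ref{thm:A} and
\ref{thm:B} in \S\ref{sec:proofs}. We end with questions in \S\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Transport on the line}
The quantities $W_s$ and $W_s^\theta$ are nondecreasing in $s$, and $W_s\le2W_s^\theta$. The quantile coupling gives two further facts
\cite[\S2]{Rah}. First, in either metric,
\begin{equation}\label{eq:interp}
W_s\le W_2^{2/s}\,W_\infty^{1-2/s}\qquad(2\le s\le\infty).
\end{equation}
Second, two measures on an interval, with distribution functions $F_1,F_2$, are at $W_\infty$-distance at most $w$ provided that
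\begin{equation}\label{eq:crit}
F_1(x)\le F_2(x+w)\quad\text{and}\quad F_2(x)\le F_1(x+w)\qquad\text{for all }x.
\end{equation}
For a probability measure $\mu$ on $[-2,2]$ and an integer $T\ge1$ put
\[
A_T(\mu)=\Bigl(\sum_{k=1}^T\frac{|\widehat\mu(k)|^2}{k^2}\Bigr)^{1/2},\qquad B_T(\mu)=\sum_{k=1}^T\frac{|\widehat\mu(k)|}k .
\]

\begin{prop}[{\cite[Thm.~4.2]{Rah}, \cite[Prop.~5]{FS}}]\label{prop:quoted}
We have $W_2^\theta(\mu)\le\pi^2/T+2A_T(\mu)$. For $x\in[-2,2]$ and $u=(2-|x|+T^{-2})^{1/2}$,
\begin{equation}\label{eq:FS}
\bigl|\mu([x,2])-\ST([x,2])\bigr|\ll u^2/T+uB_T(\mu).
\end{equation}
\end{prop}
By continuity, \eqref{eq:FS} also holds for the intervals $(x,2]$.

\subsection*{Perverse sheaves on $\Gm$}
We work over finite fields of odd characteristic $p$, with $\Ql$-sheaves for $\ell=2$, and fix an isomorphism $\Ql\cong\C$. Characters are
extended to finite extension fields by the trace or the norm. Let $\Xi$ be the group of all multiplicative characters of finite
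extensions of $\F_p$, with this identification. If $p\nmid n$, then $\Xi$ has exactly $|n|$ elements with $\xi^n=1$. Let $\cL_\psi$ and
$\cL_\xi$ be the Artin--Schreier and Kummer sheaves.

For a complex $M$ on $\Gm$ write $H^i_c(M)=H^i_c(\mathbf G_{m,\overline\F_p},M)$, and let $\chi(M)$ be its Euler characteristic. By a
\emph{constituent} of a perverse sheaf we mean a Jordan--H\"older constituent over $\overline\F_p$. It is either a skyscraper or a middle
extension $j_*\cF[1]$, with $\cF$ irreducible and lisse on a dense open set. We call it \emph{Kummer} if it is isomorphic to some
$\cL_\xi[1]$. For a point $x\in\PP^1$ with inertia group $I_x$ put $\dr_x\cF=\rk\cF-\dim\cF^{I_x}$. We use the following standard facts; see
\cite[\S5.3]{BBD}, \cite[Ch.~8]{ESDE} and \cite[Ch.~2--3]{CE}.
\begin{itemize}
\item[(P1)] If $M$ is perverse, then $H^i_c(M)=0$ for $i\ne0,1$; in particular $H^1_c$ is right exact. Also
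$\chi(M\otimes\cL_\xi)=\chi(M)\ge0$.
\item[(P2)] Let $M$ be a constituent. Then $\chi(M)=0$ if and only if $M$ is Kummer. The group $H^1_c(M\otimes\cL_\xi)$ is a line if
$M\cong\cL_{\bar\xi}[1]$, and vanishes otherwise.
\item[(P3)] If $\cF$ is lisse on $\Gm\smallsetminus\{y_0\}$ and everywhere tame, then $\chi(j_*\cF[1])=\dr_{y_0}\cF$.
\item[(P4)] A mixed perverse sheaf has a weight filtration, and a pure perverse sheaf is geometrically semisimple. If $j_*\cF[1]$ is
pure of weight $w$, then $\cF$ is pure of weight $w-1$.
\end{itemize}

For a perverse sheaf $M$ over $\F_q$ put
\[
\wt(M)=\sum_i(-1)^i\,2\log_q\bigl|\det(\Fr\mid H^i_c(M))\bigr|.
\]
Let $\nu(M)$ be the multiplicity of the trivial character in the semisimplification of the generic fibre of $\mathcal H^{-1}(M)$ under
$I_0$, plus the corresponding multiplicity under $I_\infty$. Both $\wt$ and $\nu$ are additive in short exact sequences and are unchanged
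by finite extensions of $\F_q$.

\begin{lemma}\label{lem:wt}
If $M$ is perverse and pure of weight $w$, then $\wt(M)=w\chi(M)-\nu(M)$.
\end{lemma}
\begin{proof}
We may assume that $M$ is geometrically simple. The formula is clear for a skyscraper. If $M$ is geometrically constant, then $H^0_c(M)$
and $H^1_c(M)$ are lines of weights $w-1$ and $w+1$, and both sides equal $-2$. Otherwise $M=j_*\cF[1]$, $H^1_c(M)=0$, and there is an exact
sequence
\[
0\to\cF^{I_0}\oplus\cF^{I_\infty}\to H^0_c(M)\to H^1(\PP^1_{\overline\F_p},j_*\cF)\to0 .
\]
The last term is pure of weight $w$ \cite[3.2.3]{Del}. By \cite[1.8.4]{Del}, each unipotent Jordan block of size $b$ at $0$ or $\infty$
contributes to the first term one eigenvalue, of weight $w-b$. The sum of these sizes is $\nu(M)$.
\end{proof}

\subsection*{Kloosterman sheaves and motives}
Let $\cK_\xi$ be the Kloosterman sheaf on $\Gm$ with stalks
\[
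(\cK_\xi)_a=H^1_c\bigl(\mathbf G_{m,\overline\F_p},\ \cL_\psi(x+a/x)\otimes\cL_\xi(x^2/a)\bigr).
\]
The other cohomology groups vanish. By \cite[Thm.~4.1.1 and \S7.4]{GKM}, $\cK_\xi$ is lisse of rank $2$, pure of weight $1$, with
determinant $\Ql(-1)$. It is tame at $0$, where its semisimplification is $\xi\oplus\bar\xi$. At $\infty$ both breaks equal $\frac12$, so it is
irreducible under $I_\infty$. Its trace at $a\in\F_p^\times$ is $-\sqrt p\,\Kl_\xi(a;p)$. Hence, for a character $\xi$ of $\F_p^\times$,
\begin{equation}\label{eq:trace}
\sum_{a\in\F_p^\times}\tr(\Fr_a\mid\Sym^k\cK_\xi)=(-1)^kp^{k/2}(p-1)\,\widehat\mu_{p,\xi}(k).
\end{equation}

\begin{prop}[{\cite[\S1 and \S5]{FSY}}]\label{prop:FSY}
For each $k\ge1$ there is a compatible system $V_k=(V_{k,\ell})_\ell$ of semisimple representations of $\Gal(\overline\Q/\Q)$ over $\Q_\ell$, of
dimension $r_k\le k/2$, with the following properties.
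\begin{enumerate}
\item For $p>k$ and $p\ne\ell$, $V_{k,\ell}$ is unramified at $p$. The characteristic polynomial of $\Fr_p$ has integer coefficients and
roots of modulus $p^{(k+1)/2}$. For odd $p>k$, the Frobenius eigenvalues on $H^1_c(\Sym^k\cK_1)$ are these roots, the number $1$, and, if
$4\mid k$, the number $p^{k/2}$.
\item $V_{k,\ell}$ is Hodge--Tate at $\ell$. Its weights are the Hodge weights of the underlying motive. They are pairwise distinct and of
absolute value at most $k+1$.
\item The odd part of the conductor of $V_k$ divides $k!$.
\end{enumerate}
\end{prop}
In (3), the odd part found in \cite{FSY} is $\prod n'$, taken over $1\le n\le k$ with $n\equiv k\pmod2$, where $n'$ is an explicit divisor of
$n$. We have passed to semisimplifications, which does not increase the conductor.

\begin{lemma}\label{lem:p0}
For each $k$ there are infinitely many primes $p_0$ such that no ratio $\alpha_i/\alpha_j$, $i\ne j$, of the eigenvalues
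$\alpha_1,\dots,\alpha_{r_k}$ of $\Fr_{p_0}$ on $V_k$ is a root of unity.
\end{lemma}
\begin{proof}
Each ratio has degree at most $r_k^2$ over $\Q$. So if it is a root of unity, its order divides an integer $n$ depending only on $k$. Let
$G$ be the Zariski closure of the image of Galois in $\mathrm{GL}(V_{k,\ell})$. Over $\C_\ell$ it contains the Hodge--Tate cocharacter
\cite{Sen}, whose weights are distinct. The locus of $g\in G$ such that $g^n$ has distinct eigenvalues is therefore nonempty. It is open
and stable under conjugation, so its preimage in the Galois group is a nonempty open union of conjugacy classes. Now apply
Chebotarev's theorem.
\end{proof}

\section{From moments to distances}\label{sec:dist}

The following bounds are obtained by the argument of \cite[\S5]{Rah}, with $B_T$ kept as a parameter.

\begin{prop}\label{prop:dist}
For every probability measure $\mu$ on $[-2,2]$ and every integer $T\ge1$,
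\[
D(\mu),\ W_\infty(\mu)\ll\frac1T+B_T(\mu),\qquad W_\infty^\theta(\mu)\ll\frac1T+B_T(\mu)^{1/2}.
\]
\end{prop}
\begin{proof}
The bound for $D$ follows from \eqref{eq:FS}, since $u\ll1$. For the other two we verify \eqref{eq:crit}. It holds trivially unless
$J=[x,x+w]$ lies in $[-2,2]$, or in $[0,\pi]$ for the angle metric. In that case it suffices that the Sato--Tate mass of $J$ be at least the
error of the distribution function at each endpoint of $J$. Below, $C\ge1$ is a large absolute constant.

\emph{Trace metric.} Take $w=C(1/T+B_T)$ and let $d$ be the maximum of $2-|x|$ on $J$. Then $w/2\le d\le2$. By concavity $2-|x|\ge d/2$ on at
least half of $J$, so $J$ has mass $\gg wd^{1/2}$. Since $T^{-2}\le w\le2d$, we have $u\ll d^{1/2}$ on $J$. The error in \eqref{eq:FS} is thus
$\ll d^{1/2}(1/T+B_T)=wd^{1/2}/C$.

\emph{Angle metric.} Take $w=C(1/T+B_T^{1/2})$ and let $m$ be the maximum of $\min(\theta,\pi-\theta)$ on $J$. Then $m\ge w/2$, and in the same
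way $J$ has mass $\gg wm^2$. Since $2-2|\cos\theta|\le m^2$ on $J$ and $1/T\le2m$, we have $u\ll m$. The error is
$\ll m^2/T+mB_T\ll wm^2/C$.
\end{proof}

\section{The moment as a Mellin transform}\label{sec:mellin}

In this section $k\ge1$ and $p$ is a prime with $p\ge7$ and $p>k$. Put
\[
\cS_\xi=\Sym^k\cK_\xi,\qquad e=\lceil k/2\rceil,\qquad\Omega=\{k,k-2,\dots,-k\}\smallsetminus\{0\},
\]
so that $|\Omega|=2e$. Let $\Gamma\subset\C^\times$ be the group generated by $\sqrt p$ and the roots of unity.

\subsection{One character at a time}

\begin{lemma}\label{lem:S}
Let $\xi\in\Xi$.
\begin{enumerate}
\item $\chi(\cS_\xi[1])=e$.
\item $\nu(\cS_\xi[1])=\#\{n\in\Omega:\xi^n=1\}+c_k$, where $c_k$ does not depend on $\xi$.
\item $\dim H^2_c(\cS_\xi)\le1$, and $H^2_c(\cS_\xi)=0$ unless $\xi$ has order $4$.
\item If $\xi$ has order $4$, every Frobenius eigenvalue on $H^1_c(\cS_\xi)$ and $H^2_c(\cS_\xi)$ lies in $\Gamma$.
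\end{enumerate}
\end{lemma}
\begin{proof}
Wild inertia at $\infty$ acts on $\cK_\xi$ through a nontrivial finite $p$-subgroup of $\mathrm{SL}_2$. As $p$ is odd, it acts by two distinct
characters $\omega,\omega^{-1}$. The group $I_\infty$ acts irreducibly, so it interchanges the two eigenlines, through its unique quadratic
character $\kappa$. On $\cS_\xi$, wild inertia acts by the characters $\omega^n$, $n\in\Omega$, and for even $k$ there is one further line, on which
$I_\infty$ acts by $\kappa^{k/2}$. For $n\in\Omega$ we have $p\nmid n$, so $\omega^n$ has the same kernel as $\omega$ and has break $\frac12$. Hence
$\Sw_\infty\cS_\xi=e$, and the Grothendieck--Ogg--Shafarevich formula gives (1). The characters of $I_0$ on $\cS_\xi$ are the $\xi^n$, $n\in\Omega$,
together with one trivial character for even $k$. This gives (2).

The coinvariants of wild inertia have dimension at most $1$, which gives the first claim of (3). The geometric monodromy group of
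$\cK_\xi$ is an irreducible subgroup of $\mathrm{SL}_2$ with an element of order $p\ge7$. The primitive finite subgroups have orders $24$,
$48$ and $120$. So the group is either $\mathrm{SL}_2$, in which case $H^2_c(\cS_\xi)=0$, or lies in the normalizer $N$ of a maximal torus $N^0$.
In the second case the induced character with values in $N/N^0$ is nontrivial. It is therefore the quadratic Kummer character, which is
ramified at $0$. Elements of $N\smallsetminus N^0$ have eigenvalues $\pm i$, so $\xi$ has order $4$.

For (4), let $\xi$ have order $4$ on $\F_q^\times$, and let $g$ be the Gauss sum of the quadratic character $\xi^2$. By Sali\'e's formula, the trace
of $\cK_\xi$ at $a=t^2$ is
\[
-g\,\xi^2(t)\bigl(\psi(2t)+\psi(-2t)\bigr).
\]
The same holds over all extensions of $\F_q$, with $-g$ raised to the degree. So the pullback of $\cS_\xi$ by $t\mapsto t^2$ is a successive
extension of sheaves $\cL_\psi(2nt)\otimes\cL_{\xi^{2k}}(t)$, $n\in\Z$, twisted by the constant $(-g)^k$. The eigenvalues on the cohomology of
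these sheaves are $(-g)^k$ times $1$, $q$ or $\pm g$. They lie in $\Gamma$ because $g^2=\pm q$. Finally, $H^i_c(\cS_\xi)$ is a direct summand of the
cohomology of the pullback.
\end{proof}

\subsection{All characters at once}
From now on let $k\ge3$. On the torus $Y=\Gm^{k+1}$ with coordinates $(a,x_1,\dots,x_k)$ consider
\[
f=\sum_{i=1}^k\Bigl(x_i+\frac a{x_i}\Bigr),\qquad y=\prod_{i=1}^k\frac{x_i^2}a .
\]
Both functions are invariant under the symmetric group $\mathfrak S_k$, which permutes the $x_i$. View $y$ as a map $Y\to\Gm$ over $\F_p$, and
let
\[
\cN=\bigl(Ry_!\,\cL_\psi(f)\bigr)^{\mathrm{sgn}}[k+1]
\]
be the shifted summand on which $\mathfrak S_k$ acts by the sign. By the K\"unneth formula, the direct image with compact supports of
$\cL_\psi(f)\otimes\cL_\xi(y)$ on the $a$-line is $(\cK_\xi[-1])^{\otimes k}$. By the Koszul sign rule its sign part is $\cS_\xi[-k]$. The projection
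formula now gives Frobenius-equivariant isomorphisms
\begin{equation}\label{eq:mellin}
H^i_c(\cN\otimes\cL_\xi)\cong H^{i+1}_c(\cS_\xi)\qquad(\xi\in\Xi,\ i\in\Z).
\end{equation}
Put $y_0=(-1)^k$ and $U=\Gm\smallsetminus\{y_0\}$.

\begin{theorem}\label{thm:N}
The complex $\cN$ is perverse, mixed of weights at most $k+1$, and $\chi(\cN)=e$. Moreover:
\begin{enumerate}
\item $\cN|_U=\cG[1]$, where $\cG$ is lisse on $U$ and tame at $0$, $y_0$ and $\infty$.
\item The rank $R$ of $\cG$ is at most $(k+1)^2/4$.
\item Every constituent of $\cN$ that is not Kummer has multiplicity at most $3$.
\end{enumerate}
\end{theorem}

The bound on the weights is Deligne's theorem \cite[3.3.1]{Del}, and $\chi(\cN)=e$ follows from \eqref{eq:mellin} and Lemma~\ref{lem:S}(1). The
rest of this section proves the other assertions.

\begin{lemma}\label{lem:perverse}
The complex $\cN$ is perverse.
\end{lemma}
\begin{proof}
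The map $y$ is affine, so the perverse cohomology sheaves ${}^p\mathcal H^i(\cN)$ vanish for $i<0$ \cite[4.1.2]{BBD}. Suppose that
$M={}^p\mathcal H^i(\cN)\ne0$ for some $i\ge1$, and take $i$ maximal. By (P2), for all but finitely many $\xi$ we have
$H^1_c({}^p\mathcal H^j(\cN)\otimes\cL_\xi)=0$ for every $j$. For such $\xi$,
\[
H^0_c(M\otimes\cL_\xi)=H^i_c(\cN\otimes\cL_\xi)=H^{i+1}_c(\cS_\xi),
\]
and this vanishes if $\xi$ does not have order $4$. Thus $\chi(M)=0$, and all constituents of $M$ are Kummer. In particular $M$ has a
geometric quotient $\cL_{\bar\rho}[1]$ with $\rho\in\Xi$, and $H^1_c(M\otimes\cL_\rho)\ne0$. By the maximality of $i$, this group equals
$H^{i+1}_c(\cN\otimes\cL_\rho)=H^{i+2}_c(\cS_\rho)$, which is zero. This is a contradiction.
\end{proof}

\subsection{Independence of the characteristic}

\begin{lemma}\label{lem:indep}
Theorem~\ref{thm:N}(1) holds. The list of multiplicities of the non-Kummer constituents of $\cN$ is the same for all primes $p\ge7$ with
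$p>k$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Z[1/k!]$, in which $\ell=2$ is invertible.

\emph{Removing the additive character.} The group $\Gm$ acts freely on $Y$ by $\lambda\cdot(a,x)=(\lambda^2a,\lambda x)$. Let $\pi\colon Y\to Q$ be the
quotient, a torus over $\Lambda$. The function $y$ descends to $Q$. The function $f$ is homogeneous of degree $1$, so it defines a hypersurface
$Z\subset Q$, and it extends to a fibrewise linear function on the line bundle attached to $\pi$. Summing over this line bundle and removing
the zero section gives an $\mathfrak S_k$-equivariant distinguished triangle over $\F_p$,
\begin{equation}\label{eq:triangle}
R\pi_!\cL_\psi(f)\longrightarrow(\Ql)_Z(-1)[-2]\longrightarrow(\Ql)_Q\xrightarrow{+1}.
\end{equation}
We claim that the sheaves $R^iy_!(\Ql)_Z$ and $R^iy_!(\Ql)_Q$ are lisse on $U_\Lambda$.

The map $u\mapsto(1,u)$ identifies $Q$ with $\Gm^k/\{\pm1\}$. In these coordinates $y=w^2$ with $w=u_1\cdots u_k$, and the preimage of $Z$ is
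\[
\widetilde Z=\{h=0\}\subset\Gm^k,\qquad h=\sum_{i=1}^k(u_i+u_i^{-1}).
\]
Our sheaves are direct summands of the direct images under $w\mapsto w^2$ of $R^iw_!(\Ql)_{\widetilde Z}$ and $R^iw_!(\Ql)_{\Gm^k}$. The latter is lisse
because $w\colon\Gm^k\to\Gm$ is a trivial fibration. It remains to show that the former is lisse where $w^2\ne y_0$.

\emph{Nondegeneracy.} The fibre $\widetilde Z_w$ is the zero set of $h$ on the $(k-1)$-dimensional torus $u_1\cdots u_k=w$. The exponents of $h$ on
this torus are the images of the vectors $\pm\mathbf e_i$ in $\Z^k/\Z(1,\dots,1)$. They are distinct since $k\ge3$. Let $\Delta$ be their convex hull,
and for a face $\tau$ of $\Delta$ let $h_\tau$ be the sum of the terms of $h$ with exponent in $\tau$. Work over an algebraically closed field in
which $k!\ne0$. At a singular zero of $h_\tau$ on the torus, the $k$ numbers $u_i\,\partial h_\tau/\partial u_i$ have a common value $\lambda$. We show
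that this forces $w^2=y_0$.

If $\tau=\Delta$, then $u_i-u_i^{-1}=\lambda$ for all $i$. So for some $v$, a number $j$ of the $u_i$ equal $v$ and the other $k-j$ equal $-v^{-1}$. Then
\[
0=h=(2j-k)(v+v^{-1}),\qquad w^2=v^{2(2j-k)}.
\]
Either $2j=k$ or $v^2=-1$, and in both cases $w^2=(-1)^k$.

A proper face is the locus where a nonzero real linear form $(c_1,\dots,c_k)$ with $\sum c_i=0$ is maximal. Let $c=\max|c_i|$, $I=\{i:c_i=c\}$
and $J=\{i:c_i=-c\}$. Then $h_\tau=\sum_Iu_i+\sum_Ju_i^{-1}$. At a singular zero, $u_i=\lambda$ on $I$ and $u_i=-\lambda^{-1}$ on $J$. Thus $\lambda\ne0$, so
every index lies in $I\cup J$, and $\sum c_i=0$ gives $|I|=|J|$. Hence $k$ is even and $w^2=1=y_0$.

So the family $\widetilde Z_w$ is nondegenerate with respect to $\Delta$ at every geometric point of the $\Lambda$-scheme $\{w^2\ne y_0\}\subset\Gm$. Take a
smooth projective toric variety whose fan refines the normal fan of $\Delta$. As in \cite{Kho}, nondegeneracy means that the closure of the
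family in this variety meets every torus orbit transversally. The closure is therefore smooth and proper over the base, and its boundary
is a relative normal crossings divisor. Smooth and proper base change for the closed strata proves the claim.

\emph{Specialization.} By \eqref{eq:triangle}, the claim and Lemma~\ref{lem:perverse}, we have $\cN|_U=\cG[1]$ with $\cG$ lisse. In the Grothendieck
group of lisse sheaves on $U_{\overline\F_p}$, the class of $\cG$ is the restriction of the class
\[
(-1)^k\sum_i(-1)^i\Bigl(\bigl[(R^iy_!(\Ql)_Z)^{\mathrm{sgn}}\bigr]-\bigl[(R^iy_!(\Ql)_Q)^{\mathrm{sgn}}\bigr]\Bigr)
\]
on $U_\Lambda$, which does not involve $p$. Now $U_\Lambda$ is the complement of three disjoint sections in $\PP^1_\Lambda$. By \cite[Exp.~XIII]{SGA1}, every
lisse sheaf on $U_\Lambda$ is tame on $U_{\overline\F_p}$. Its monodromy representation there pulls back to its monodromy representation on
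$U_{\overline\Q}$ under a surjection
\[
\pi_1(U_{\overline\Q})\to\pi_1^{\mathrm{tame}}(U_{\overline\F_p})
\]
that maps inertia groups onto inertia groups. Hence $\cG$ is tame. Moreover the irreducible geometric constituents $\cF$ of $\cG$, with their
multiplicities and the numbers $\dr_{y_0}\cF$, are those of a representation of $\pi_1(U_{\overline\Q})$ that does not depend on $p$.

The constituents of $\cN$ are the $j_*\cF[1]$, with the same multiplicities, and possibly the skyscraper at $y_0$. By (P2) and (P3), $j_*\cF[1]$
is Kummer exactly when $\dr_{y_0}\cF=0$. The multiplicity of the skyscraper is $e-\sum\dr_{y_0}\cF$, where the sum counts multiplicities. So
it too is independent of $p$.
\end{proof}

\subsection{The rank}

\begin{proof}[Proof of Theorem~\ref{thm:N}(2)]
By \eqref{eq:mellin}, $\wt(\cN\otimes\cL_\xi)=\wt(\cS_\xi[1])$. Apply Lemma~\ref{lem:wt} to the graded pieces of the weight filtration on the left,
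and to the pure perverse sheaf $\cS_\xi[1]$ on the right. Using (P1) and Lemma~\ref{lem:S}(1), we get
\[
\sum_ww\,\chi(\mathrm{gr}_w\cN)-\nu(\cN\otimes\cL_\xi)=(k+1)e-\nu(\cS_\xi[1]).
\]
By Lemma~\ref{lem:S}(2), the difference $\nu(\cN\otimes\cL_\xi)-\#\{n\in\Omega:\xi^n=1\}$ is therefore independent of $\xi$. Both of its terms vanish
for all but finitely many $\xi$, so it is zero for all $\xi$.

The local monodromy of $\cG$ at $0$ and $\infty$ is tame and quasi-unipotent. So each of the $2R$ characters occurring at these two points is
counted by $\nu(\cN\otimes\cL_\xi)$ for exactly one $\xi\in\Xi$. Summing over $\xi$ gives
\[
2R=\sum_{n\in\Omega}|n|\le\frac{(k+1)^2}2 .\qedhere
\]
\end{proof}

\subsection{The multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm:N}(3)]
By Lemma~\ref{lem:indep} we may take for $p$ a large prime $p_0$ from Lemma~\ref{lem:p0}. Choose a finite extension $\F_q$ with $4\mid q-1$, so
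large that all Jordan--H\"older factors of $\cN$ over $\F_q$ are geometrically simple. Geometrically isomorphic factors differ by a constant
twist. So in the Grothendieck group over $\F_q$,
\[
[\cN]=\sum_i[M_i\otimes E_i],
\]
where the $M_i$ represent the distinct constituents, and $E_i$ is a Frobenius module whose dimension $n_i$ is the multiplicity of $M_i$.

For a Frobenius module $E$, let $\langle E\rangle$ be the sum of the classes of its eigenvalues in the group ring $\Z[\C^\times/\Gamma]$. Let $\xi$ be a
character of $\F_q^\times$. If $M_i$ is Kummer, then $H^0_c(M_i\otimes\cL_\xi)$ and $H^1_c(M_i\otimes\cL_\xi)$ either both vanish or differ by a Tate twist.
Their contributions in the group ring cancel. If $M_i$ is not Kummer, then $H^1_c=0$ and $H^0_c\ne0$ by (P2). So \eqref{eq:mellin} gives
\begin{equation}\label{eq:ring}
\langle H^1_c(\cS_\xi)\rangle-\langle H^2_c(\cS_\xi)\rangle=\sum_{M_i\text{ not Kummer}}\langle H^0_c(M_i\otimes\cL_\xi)\rangle\,\langle E_i\rangle .
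\end{equation}
Every factor on the right is nonzero and has nonnegative coefficients.

First take $\xi$ of order $4$. By Lemma~\ref{lem:S}(4), the left side of \eqref{eq:ring} is supported on the identity of $\C^\times/\Gamma$. Hence, for
each $i$ in the sum, all $n_i$ eigenvalues of $E_i$ lie in one class modulo $\Gamma$.

Now take $\xi=1$, for which $H^2_c(\cS_1)=0$. By \eqref{eq:ring}, at least $n_i$ of the eigenvalues on $H^1_c(\cS_1)$ lie in one class modulo $\Gamma$.
By Proposition~\ref{prop:FSY}(1), all but at most two of these eigenvalues are the numbers $\alpha_j^{[\F_q:\F_p]}$, with $\alpha_j$ as in
Lemma~\ref{lem:p0}. These numbers have equal moduli, so if the ratio of two of them lay in $\Gamma$, it would be a root of unity. The choice of
$p_0$ excludes this. Therefore $n_i\le1+2$.
\end{proof}

\section{The mean square over characters}\label{sec:char}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
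We may assume $p\ge7$. For $k\le2$, use \eqref{eq:Katz}, and the trivial bound for the at most two characters of order $4$. So let
$3\le k\le p^{1/2}$, and let $t$ be the trace function of $\cN$ on $\F_p^\times$. By \eqref{eq:mellin}, \eqref{eq:trace} and the trace formula,
\[
\sum_{y\in\F_p^\times}t(y)\xi(y)=(-1)^{k+1}p^{k/2}(p-1)\,\widehat\mu_{p,\xi}(k).
\]
Orthogonality of characters gives
\begin{equation}\label{eq:planch}
\nch{\widehat\mu(k)}^2=\frac1{p^k(p-1)^2}\sum_{y\in\F_p^\times}|t(y)|^2 .
\end{equation}

\emph{Reduction to top weight.} Let $\cP=\mathrm{gr}_{k+1}\cN$ be the top quotient in the weight filtration. Then $\cP|_U=\cF[1]$, where $\cF$ is a
quotient of $\cG$ that is pure of weight $k$ and geometrically semisimple. The kernel of $\cG\to\cF$ has weights at most $k-1$. So
\[
t(y)=-\tr(\Fr_y\mid\cF)+O(Rp^{(k-1)/2})\qquad(y\in U(\F_p)).
\]
At $y_0$, the skyscraper factors of $\cN$ have total dimension at most $3$, by Theorem~\ref{thm:N}(3), and weights at most $k+1$. The stalks of
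the middle extension factors have total dimension at most $R$ and weights at most $k$. So $|t(y_0)|\le3p^{(k+1)/2}+Rp^{k/2}$. Put
$\cE=\cF\otimes\cF^\vee$. By purity, $|\tr(\Fr_y\mid\cF)|^2=p^k\tr(\Fr_y\mid\cE)$. Hence
\begin{equation}\label{eq:red}
p^{-k}\sum_y|t(y)|^2\ll p+R^2+\Sigma,\qquad\Sigma=\sum_{y\in U(\F_p)}\tr(\Fr_y\mid\cE).
\end{equation}

Let $h^i=\dim H^i(\PP^1_{\overline\F_p},j_*\cE)$. The sheaf $\cE$ is pure of weight $0$, so these groups are pure of weight $i$ \cite[3.2.3]{Del}. The
three points outside $U$ contribute at most $R^2$ each to the trace formula for $j_*\cE$. Therefore
\begin{equation}\label{eq:Sigma}
\Sigma\le h^0+h^1\sqrt p+h^2p+3R^2 .
\end{equation}

\emph{The groups $H^0$ and $H^2$.} Write $\cF\cong\bigoplus_i\cF_i^{\oplus m_i}$ geometrically, with the $\cF_i$ irreducible and distinct. Then
$h^0=h^2=\sum m_i^2$. The $j_*\cF_i[1]$ are constituents of $\cN$, so (P1) and (P3) give
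\[
\dr_{y_0}\cF=\sum_im_i\,\chi(j_*\cF_i[1])\le\chi(\cN)=e .
\]
For the non-Kummer $\cF_i$ we thus have $\sum m_i\le e$, and $m_i\le3$ by Theorem~\ref{thm:N}(3).

If $\cF_i\cong\cL_{\bar\xi}$, then $m_i=\dim H^1_c(\cP\otimes\cL_\xi)$ by (P2) and (P4). By (P1), this space is a quotient of
$H^1_c(\cN\otimes\cL_\xi)=H^2_c(\cS_\xi)$. Lemma~\ref{lem:S}(3) shows that there are at most two such $i$, each with $m_i=1$. Altogether
\[
h^0=h^2\le3e+2 .
\]

\emph{The group $H^1$.} Since $\cE$ is tame, the Euler characteristic formula gives
\[
h^1=h^0+h^2-2\rk\cE+\dr_0\cE+\dr_\infty\cE+\dr_{y_0}\cE\le h^0+h^2+\dr_{y_0}\cE .
\]
The invariants of $I_{y_0}$ in $\cE$ contain the tensor product of its invariants in $\cF$ and in $\cF^\vee$, and these two spaces have the same
dimension. So $\dr_{y_0}\cE\le2\rk\cF\cdot\dr_{y_0}\cF\le2Re$. Theorem~\ref{thm:N}(2) now gives $h^1\ll k^3$.

Inserting these bounds in \eqref{eq:Sigma} and \eqref{eq:red}, we find
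\[
p^{-k}\sum_y|t(y)|^2\ll kp+k^3\sqrt p+k^4 .
\]
The last term is at most $k^3\sqrt p$, and \eqref{eq:planch} completes the proof.
\end{proof}

\section{The mean square over primes}\label{sec:primes}

\subsection{The hypothesis}
Write $r=r_k$, and let
\[
L_k(s)=L(s,V_k\otimes V_k^\vee)
\]
be the $L$-function of degree $r^2$ attached to this motive of weight $0$ by Serre's recipe \cite{SerreF}. At primes $p>k$ its Euler factor is
determined by Proposition~\ref{prop:FSY}(1), and there is no ramification. At primes $p\le k$ we compute Euler factors and conductors from
$V_{k,\ell}$, for a fixed prime $\ell>k$ with $\ell\equiv3\pmod8$. Let $N_k$ be the conductor. The gamma factor has the form
\[
\gamma_k(s)=\prod_{j=1}^{r^2}\pi^{-(s+\kappa_j)/2}\,\Gamma\Bigl(\frac{s+\kappa_j}2\Bigr),
\]
where the $\kappa_j$ are determined by the differences of the Hodge weights and satisfy $0\le\kappa_j\ll k$. Put
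$\Lambda_k(s)=N_k^{s/2}\gamma_k(s)L_k(s)$, and let $m_k$ be the dimension of the space of Galois endomorphisms of $V_{k,\ell}$.

\begin{hyp}
For every $k$:
\begin{enumerate}
\item[(a)] the inverse roots of all Euler factors of $L_k(s)$ have modulus at most $1$;
\item[(b)] $(s(s-1))^{m_k}\Lambda_k(s)$ extends to an entire function of order at most $1$ that is nonzero at $s=1$, and
$\Lambda_k(s)=\pm\Lambda_k(1-s)$;
\item[(c)] $L_k(s)$ has no zeros with $\operatorname{Re}s>\beta$.
\end{enumerate}
\end{hyp}

Conditions (a) and (b) are the standard conjectures of Hasse--Weil, Serre and Tate for this motive. The potential automorphy proved in
\cite{FSY} does not exclude poles in the critical strip, so (b) is part of the assumption. Nothing is assumed about the irreducibility of
$V_k$, and no uniformity in $k$ is assumed other than the common value of $\beta$.

\subsection{The pole and the conductor}
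The Hodge--Tate weights of $V_{k,\ell}$ are distinct, so its absolutely irreducible constituents are pairwise nonisomorphic. Hence
\begin{equation}\label{eq:pole}
m_k\le r\le k/2 .
\end{equation}
The conductor at $2$ is not determined in \cite{FSY} when $k$ is even. The following general bound, in the spirit of Brumer and Kramer
\cite{BK}, is enough.

\begin{lemma}\label{lem:swan}
Let $V$ be an $r$-dimensional representation of $\Gal(\overline\Q_2/\Q_2)$ over $\Q_\ell$, where $\ell\equiv3\pmod8$. Then $\Sw(V)\ll r\log2r$.
\end{lemma}
\begin{proof}
Replace $\Q_2$ by the completion $K_0$ of its maximal unramified extension, and $V$ by its semisimplification. By Grothendieck's monodromy
theorem the image is now finite. The image $P$ of wild inertia is a $2$-group. Since $[\Q_\ell(\zeta_{2^b}):\Q_\ell]=2^{b-2}$ for $b\ge3$, the elements
of $P$ have order at most $4r$. Let $K$ be the fixed field of $P$ and $d=[K:K_0]$. Then $\Sw_K(V)=d\,\Sw(V)$.

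An absolutely irreducible constituent $\rho$ of $V|_P$, of dimension $n$, is induced from a character $\omega$ over an extension $K'/K$ of degree
$n$. The order $2^b$ of $\omega$ is at most $4r$. We use the following facts from \cite[III \S6, VI \S\S2--3]{SerreL}. The different of a totally
ramified extension $L'/L$ of degree $m$ has valuation less than $m+v_{L'}(m)$. Applied to $K'/K$, this gives the bound $n+nd\log_2n$. Apply it
also to the cyclic extension of $K'$ cut out by $\omega$, if $b\ge1$. Its $2^{b-1}$ faithful characters have the same conductor exponent
$a(\omega)$, so the conductor--discriminant formula gives $2^{b-1}a(\omega)\le2^b(1+ndb)$. The formula for induced conductors now yields
\[
\Sw_K(\rho)\le a(\rho)\le n+nd\log_2n+2+2ndb\ll nd\log2r .
\]
Sum over $\rho$ and divide by $d$.
\end{proof}

\begin{lemma}\label{lem:cond}
We have $\log N_k\ll k^2\log2k$.
\end{lemma}
\begin{proof}
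Let $V$ be the restriction of $V_{k,\ell}$ to an inertia group $I$ at a prime $p\le k$, with breaks $b_1,\dots,b_r$. As in \S\ref{sec:char}, the
codimension of the $I$-invariants in $V\otimes V^\vee$ is at most $2r$ times the codimension of $V^I$. Also
$\Sw(V\otimes V^\vee)\le\sum_{i,j}\max(b_i,b_j)\le2r\Sw(V)$. So the conductor exponent of $V\otimes V^\vee$ is at most $2r$ times that of $V$.
Proposition~\ref{prop:FSY}(3) and Lemma~\ref{lem:swan} give $\log N_k\ll r(\log k!+k\log2k)$.
\end{proof}

\subsection{The explicit formula}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
We may assume that $X$ is large. Write $-L_k'/L_k(s)=\sum_nb_k(n)n^{-s}$ and $\lambda_k(p)=p^{-(k+1)/2}\tr(\Fr_p\mid V_k)$. Then
$b_k(p)=|\lambda_k(p)|^2\log p$ for $p>k$, and $|b_k(p^j)|\le r^2\log p$ for all prime powers, by (a).

Take real parts in the logarithmic derivative of the Hadamard product at $s=2+it$, as in \cite[Prop.~5.7]{IK}. This shows that the
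number of zeros $\rho$ of $\Lambda_k$ with $|\operatorname{Im}\rho-t|\le1$ is
\[
\ll\log N_k+r^2\log(2k+|t|)\ll k^2\log(2k+|t|),
\]
by Lemma~\ref{lem:cond}.

Fix a smooth function $\phi\ge0$ supported in $[\frac12,3]$ with $\phi\ge1$ on $[1,2]$. Its Mellin transform $\widetilde\phi$ decays rapidly in vertical
strips. In the explicit formula \cite[Thm.~5.11]{IK} for $\phi(\cdot/X)$, the conductor term and the dual sum vanish because of the support
of $\phi$. Hence
\[
\sum_nb_k(n)\phi(n/X)=m_k\bigl(\widetilde\phi(1)X+O(1)\bigr)-\sum_\rho\widetilde\phi(\rho)X^\rho
+\frac1{2\pi i}\int_{(1/2)}\Bigl(\frac{\gamma_k'}{\gamma_k}(s)+\frac{\gamma_k'}{\gamma_k}(1-s)\Bigr)\widetilde\phi(s)X^s\,ds .
\]
The first term is $\ll kX$ by \eqref{eq:pole}. The sum over zeros is $\ll X^\beta k^2\log2k$ by (c) and the count above. The integral is
$\ll X^{1/2}k^2\log2k$ by Stirling's formula. On the left, the proper prime powers contribute $O(k^2X^{1/2})$. All primes in the support exceed
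$k$, so they contribute nonnegative terms. Therefore
\[
\sum_{X<p\le2X}|\lambda_k(p)|^2\log p\ll kX+X^\beta k^2\log2k .
\]
By \eqref{eq:trace} and Proposition~\ref{prop:FSY}(1), $(p-1)|\widehat\mu_p(k)|\le\sqrt p\,|\lambda_k(p)|+2$. There are $\asymp X/\log X$ primes in
$(X,2X]$, and the result follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

Let $\|\cdot\|$ denote either of the two mean square norms. Propositions~\ref{prop:quoted} and \ref{prop:dist} give, for every integer $T\ge1$,
\begin{equation}\label{eq:three}
\|W_2^\theta\|\ll\frac1T+\|A_T\|,\qquad\|D\|,\ \|W_\infty\|\ll\frac1T+\|B_T\|,\qquad\|W_\infty^\theta\|\ll\frac1T+\|B_T\|^{1/2}.
\end{equation}
Here $\|A_T\|^2=\sum_{k\le T}\|\widehat\mu(k)\|^2/k^2$, and $\|B_T\|\le\sum_{k\le T}\|\widehat\mu(k)\|/k$ by Minkowski's inequality. By \eqref{eq:interp} and
H\"older's inequality, in either metric,
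\begin{equation}\label{eq:holder}
\|W_s\|\le\|W_2\|^{2/s}\,\|W_\infty\|^{1-2/s}\qquad(2\le s\le\infty).
\end{equation}
Finally, the support of the image of $\mu$ on $[0,\pi]$ comes within $W_\infty^\theta(\mu)$ of both $0$ and $\pi$. As $2-2\cos\theta\le\theta^2$,
\begin{equation}\label{eq:edge}
\text{the support of $\mu$ comes within $W_\infty^\theta(\mu)^2$ of both $2$ and $-2$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $T\le p^{1/2}$, Theorem~\ref{thm:C}(1) gives
\[
\nch{A_T}^2\ll p^{-1}\log2T+p^{-3/2}T^2,\qquad\nch{B_T}\ll p^{-1/2}T^{1/2}+p^{-3/4}T^{3/2}.
\]
In the three inequalities \eqref{eq:three} take $T=\lfloor p^{3/8}\rfloor$, $\lfloor p^{3/10}\rfloor$ and $\lfloor p^{1/5}\rfloor$ respectively. We obtain
\[
\nch{W_2^\theta}\ll p^{-3/8},\qquad\nch D,\ \nch{W_\infty}\ll p^{-3/10},\qquad\nch{W_\infty^\theta}\ll p^{-1/5}.
\]
Part (1) follows from $W_s\le2W_s^\theta\le2W_2^\theta$ for $s\le2$. Part (2) follows from \eqref{eq:holder}. Part (3) follows from \eqref{eq:edge} and
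Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $T\le X^{1/2}$, Theorem~\ref{thm:C}(2) gives
\[
\npr{A_T}^2\ll\bigl(X^{-1}+X^{\beta-2}T\bigr)\log X .
\]
Take $T=\lfloor X^{(2-\beta)/3}\rfloor$, which is at most $X^{1/2}$. Then \eqref{eq:three} gives $\npr{W_2^\theta}\ll X^{-(2-\beta)/3}(\log X)^{1/2}$, and the
first assertion follows. For $\beta=\frac12$ we also have
\[
\npr{B_T}\ll X^{-1/2}T^{1/2}+X^{-3/4}T(\log X)^{1/2}.
\]
The choice $T=\lfloor X^{1/3}\rfloor$ gives $\npr D,\npr{W_\infty}\ll X^{-1/3}$, and the choice $T=\lfloor X^{1/5}\rfloor$ gives $\npr{W_\infty^\theta}\ll X^{-1/5}$.
We conclude by \eqref{eq:holder} and \eqref{eq:edge} as before.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{enumerate}
\item Is $W_2(\mu_p)=o(p^{-1/3})$ unconditionally, at least for infinitely many $p$? Theorem~\ref{thm:A} says nothing about any prescribed
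character.
\item Does $\nch{W_2}\ll p^{-1/2+o(1)}$ hold? No better exponent is possible, since $\sum_a\Kl_\xi(a;p)=\pm\sqrt p$ for $\xi\ne1$. By \S\ref{sec:proofs},
it would suffice to replace $k^3$ by $k^2$ in Theorem~\ref{thm:C}(1). This asks for cancellation in the trace of Frobenius on
$H^1(\PP^1,j_*\cE)$.
\item Does GRH give $D(\mu_p)\ll p^{-1/2+o(1)}$ for almost all $p$? If the number $m_k$ of constituents of $V_k$ is $k^{o(1)}$, the proof above with
$T=\lfloor X^{3/8}\rfloor$ gives $\npr D\ll X^{-3/8+o(1)}$. To go further by this method one needs cancellation in the sum over zeros.
\end{enumerate}

\end{document}
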